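\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Res}{\textnormal{Res}}
\newcommand{\Off}{\textnormal{Off}}
\newcommand{\SH}{\textnormal{SHIFT}}
\newcommand{\PHP}{\textnormal{PHP}}
\newcommand{\rst}{\!\restriction\!}

\title{A Short Proof that $k$-DNF Resolution Lacks Feasible Disjunction and Is NP-hard to Automate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Garl\'{\i}k: the weak feasible disjunction property fails for $\Res(k)$ for each $k\ge 2$, and automating $\Res(k)$ is NP-hard for each $k\ge 1$. We replace resolution refutation statements by a simpler formula, which describes a set of falsifying assignments closed under shifts. For this formula a random restriction makes each line of a short refutation depend on few variables. The lower bound then follows from the soundness of the rules, without decision trees and without a translation into resolution.
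\end{abstract}

\section{Introduction}

A refutation system has the \emph{weak feasible disjunction property} \cite{Pud03} if, whenever it refutes a conjunction of two variable-disjoint CNFs in size $s$, it refutes one of the two in size $s^{O(1)}$. Resolution has this property. Pudl\'ak \cite{Pud03} argued that it should not be expected of stronger systems, and Garl\'{\i}k \cite{Gar} proved that it is lost as soon as the lines of a refutation may be 2-DNFs. Our aim is a simpler proof of his theorem.

\begin{theorem}[Garl\'{\i}k \cite{Gar}]\label{thm:fdp}
The weak feasible disjunction property fails for $\Res(k)$ whenever $k\ge2$. More precisely, for $n,k\ge1$ there are CNFs $A_n$ of size $n^{O(1)}$ and $B_{n,k}$ of size $n^{O(k)}$, on disjoint sets of variables, with the following properties.
\begin{enumerate}[(i)]
\item There are $\alpha>0$ and $n_1$, independent of $k$, such that for $n\ge n_1$ the formula $A_n$ has no $\Res(k)$ refutation of size at most $2^{n^\alpha}$.
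\item For each $k$ there are $\beta>0$ and $n_2$ such that for $n\ge n_2$ the formula $B_{n,k}$ has no $\Res(k)$ refutation of size at most $2^{\beta n}$.
\item For all $n$ and $k$, $\Res(2)$ refutes $A_n\land B_{n,k}$ in size $O(k^2n^{7k+7})$.
\end{enumerate}
\end{theorem}

The difficulty lies in item (ii). In \cite{Gar}, $B_{n,k}$ is the $k$-fold relativization of the statement that a given CNF has a layered resolution refutation. The lower bound goes through a special kind of decision tree, a switching lemma for these trees modelled on \cite{SBI04}, a translation of $\Res(k)$ refutations into narrow resolution refutations, and a width lower bound. Two further restrictions are needed to make these steps fit together.

We change both the formula and the method. Our formula says that some nonempty set of assignments, all falsifying a CNF $F$, is closed under shifting in a new bit. Each member of the set is stored in a node with only $O(kn)$ variables, far fewer than the number of nodes. Because of this, a one-paragraph induction shows that a randomly restricted $k$-DNF is almost always equivalent to one with few terms (Lemma~\ref{lem:few}). Every line of a short refutation thus depends on a small fixed set of nodes. If $F$ is unsatisfiable, the constraints of any small set of nodes can be met one node at a time (Lemma~\ref{lem:repair}), and so the refutation never reaches a contradiction. We obtain $\beta=4^{-k}$ in (ii) and size $O(k^2n^{6k+3})$ in (iii). The only lower bound we quote is the classical one for the pigeonhole principle. As in \cite{Gar}, it is used for item (i) alone.

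The same formula gives the second theorem of \cite{Gar}, whose case $k=1$ is due to Atserias and M\"uller \cite{AM20}. A refutation system is \emph{automatable in time} $T$ if some algorithm finds a refutation of any unsatisfiable CNF within $T(r+s)$ steps, where $r$ is the size of the CNF and $s$ is the size of its smallest refutation. As in the proof in \cite{Gar}, time bounds are non-decreasing and time-constructible. QP and SUBEXP are the deterministic time classes given by the bounds $2^{(\log n)^{O(1)}}$ and $2^{n^{o(1)}}$.

\begin{theorem}[Garl\'{\i}k \cite{Gar}]\label{thm:aut}
Let $k\ge1$. If $\Res(k)$ is automatable in polynomial, quasi-polynomial or subexponential time, then $\textnormal{NP}$ is contained in $\textnormal{P}$, $\textnormal{QP}$ or $\textnormal{SUBEXP}$, respectively.
\end{theorem}

Several ingredients come from earlier work. The overall plan is that of \cite{AM20,Gar}. From \cite{Gar} we keep the $k$-fold relativization, which goes back to \cite{DR03,DM14}, and the random restriction together with the estimate in Lemma~\ref{lem:term}. The upper bound adapts the proofs of reflection in \cite{Pud03,AB04}. Lemma~\ref{lem:repair} is a stripped-down form of the adversary of \cite{AM20}. Binary pointers, and the view of a refutation statement as a weak pigeonhole principle, appear in the simplified proof for resolution by de Rezende et al.\ \cite{dRGNPRS21}. The alternative between many disjoint terms and a small cover, on which Lemma~\ref{lem:few} rests, is classical \cite{ER60,FSS84} and is also used in \cite{SBI04,Gar}. We apply it in the manner of sunflower sparsification \cite{Raz85,GMR13}. What we add is the formula, and the observation that for it sparsification can replace the decision-tree machinery altogether.

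Later work has treated the automatability of tree-like $\Res(k)$ \cite{CdR25} and of depth-$d$ Frege on depth-$d$ inputs \cite{Pap24}, as well as feasible disjunction in other systems \cite{HKT24,Pap26}. Recent accounts \cite{AdRKR26,Pap26} refer to \cite{Gar} for the two theorems above, and we know of no other proof of them for $k\ge2$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $x^1=x$ and $x^0=\neg x$. Logarithms are binary. A \emph{term} is a conjunction of a set of literals. It is \emph{consistent} if it contains no complementary pair. A $k$-\emph{DNF} is a disjunction of a set of terms with at most $k$ literals each, and clauses are regarded as 1-DNFs. The empty term is true and the empty DNF is false. The result of substituting a partial assignment $\rho$ into $G$ is $G\rst\rho$.

The system $\Res(k)$ \cite{Kra01} operates with $k$-DNFs. It has the axioms $x\lor\neg x$ and the rules of weakening, $\land$-introduction and cut, where $j\le k$:
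\[
\frac{G}{G\lor H}\,,\qquad
\frac{G\lor l_1\qquad H\lor\bigwedge_{i=2}^{j}l_i}{G\lor H\lor\bigwedge_{i=1}^{j}l_i}\,,\qquad
\frac{G\lor\bigwedge_{i=1}^{j}l_i\qquad H\lor\bigvee_{i=1}^{j}\neg l_i}{G\lor H}\,.
\]
A \emph{refutation} of a CNF derives the empty DNF from its clauses. Its \emph{length} counts lines, and its \emph{size} counts symbols, a variable being one symbol.

The CNF $\neg\PHP^{m+1}_m$ has the clauses $\bigvee_{j\in[m]}p_{i,j}$ for $i\in[m+1]$, and $\neg p_{i,j}\lor\neg p_{i',j}$ for $1\le i<i'\le m+1$ and $j\in[m]$. The following is a special case of the lower bound for bounded-depth Frege systems. The constants do not depend on $k$ because DNFs of any width have depth two.

\begin{theorem}[\cite{KPW95,PBI93}]\label{thm:php}
There are $\eta>0$ and $m_0$ such that for all $m\ge m_0$ and all $k\ge1$, every $\Res(k)$ refutation of $\neg\PHP^{m+1}_m$ has size greater than $2^{m^\eta}$.
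\end{theorem}

\section{Shift-Closed Sets of Falsifying Assignments}\label{sec:formula}

Throughout Sections \ref{sec:formula}--\ref{sec:lower}, $n,k\ge1$ are integers and $F$ is a CNF with at most $n$ clauses whose variables are among $x_1,\dots,x_n$.

For $c\in\{0,1\}$, the $c$-\emph{shift} of a string $(y_1,\dots,y_n)$ is $(c,y_1,\dots,y_{n-1})$. The only nonempty subset of $\{0,1\}^n$ closed under both shifts is the whole cube. So if all members of such a set falsify $F$, then $F$ is unsatisfiable. Our formula claims that there is such a set of polynomial size.

Let $\lambda=\lceil 3k\log n\rceil$ and $V=\{0,1\}^\lambda$, and put $t=|V|$. Then $n^{3k}\le t<2n^{3k}$. The elements of $V$ are called \emph{nodes}, and the all-zero node $o$ is the \emph{root}. Each node $v$ \emph{owns} the following variables:
\begin{itemize}
\item \emph{switches} $S(v,j)$ for $j\in[k]$; the node is \emph{on} if all of them are true, and \emph{off} otherwise;
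\item $Y(v,h)$ for $h\in[n]$, which spell a string called the \emph{label} of $v$;
\item $P(v,c,a)$ for $c\in\{0,1\}$ and $a\in[\lambda]$, which for each $c$ spell a node called the $c$-\emph{successor} of $v$;
\item $I(v,C)$ for $C\in F$, which marks $C$ as falsified by the label of $v$.
\end{itemize}
A node therefore owns at most $k+2n+2\lambda\le 9kn$ variables. We abbreviate
\[
\Off(v)=\bigvee_{j\in[k]}\neg S(v,j),\qquad
N(v,c,u)=\Off(v)\lor\bigvee_{a\in[\lambda]}P(v,c,a)^{1-u_a}.
\]
The clause $N(v,c,u)$ is false exactly when $v$ is on and its $c$-successor is $u$.

\begin{definition}
The \emph{clauses of a node} $v$ are the following, for all $u\in V$ and $c,e\in\{0,1\}$:
\begin{align}
&\Off(v)\lor\textstyle\bigvee_{C\in F}I(v,C), \label{cl:some}\\
&\Off(v)\lor\neg I(v,C)\lor Y(v,h)^{1-e} && C\in F,\ x_h^e\in C, \label{cl:false}\\
&N(v,c,u)\lor S(u,j) && j\in[k], \label{cl:on}\\
&N(v,c,u)\lor Y(u,1)^c, \label{cl:first}\\
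&N(v,c,u)\lor Y(u,h+1)^{1-e}\lor Y(v,h)^e && h\in[n-1]. \label{cl:shift}
\end{align}
The CNF $\SH^F_{n,k}$ consists of the clauses of all nodes together with the unit clauses
\begin{equation}\label{cl:root}
S(o,j)\qquad j\in[k].
\end{equation}
\end{definition}

If $v$ is off, its clauses are true. If $v$ is on, \eqref{cl:some} and \eqref{cl:false} say that its label falsifies $F$, and \eqref{cl:on}--\eqref{cl:shift} say that its $c$-successor is on and carries the $c$-shift of its label. The formula $\SH^F_{n,k}$ has no variable in common with $F$. It has $O(t^2(k+n))$ clauses of $O(kn)$ literals each, so its size is $n^{O(k)}$ for $n\ge2$. For fixed $k$ it can be computed in time polynomial in $n$.

\section{The Upper Bounds}

\begin{theorem}\label{thm:upper}
$F\land\SH^F_{n,k}$ has a $\Res(2)$ refutation of size $O(k^2n^{6k+3})$. If $F$ is satisfiable, then $\SH^F_{n,k}$ has a $\Res(1)$ refutation of size $O(k^2n^{6k+3})$.
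\end{theorem}

\begin{proof}
For $i=0,\dots,n$ in turn we derive, for all nodes $v$, the 2-DNF
\[
D(v,i)=\Off(v)\lor\bigvee_{h\in[n-i],\ e\in\{0,1\}}\bigl(Y(v,h)^e\land x_{i+h}^{1-e}\bigr).
\]
It says that if $v$ is on, then its label does not begin with $x_{i+1},\dots,x_n$. Since $D(o,n)=\Off(o)$, cuts with \eqref{cl:root} then complete the refutation. Weakening is used freely.

Base case. Take a clause $C\in F$. Using $\land$-introduction with \eqref{cl:false}, replace each of its literals $x_h^e$ by $Y(v,h)^{1-e}\land x_h^e$. This gives $\neg I(v,C)\lor D(v,0)$. Cutting these lines against \eqref{cl:some} gives $D(v,0)$.

Induction step. Let $i\ge1$, fix $v,c,u$, and write $N$ for $N(v,c,u)$. Each term of $D(u,i-1)$ has its negation underlined in one of the following lines, where $j\in[k]$, $h\in[n-i]$ and $e\in\{0,1\}$:
\begin{align*}
&N\lor\underline{S(u,j)} &&\text{by \eqref{cl:on},}\\
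&N\lor\underline{Y(u,1)^c\lor x_i^{1-c}} &&\text{by weakening \eqref{cl:first},}\\
&x_i^{1-c}\lor\underline{Y(u,1)^{1-c}\lor x_i^{c}} &&\text{by weakening an axiom,}\\
&N\lor\bigl(Y(v,h)^e\land x_{i+h}^{1-e}\bigr)\lor\underline{Y(u,h+1)^{1-e}\lor x_{i+h}^{e}} &&\text{from \eqref{cl:shift} and an axiom.}
\end{align*}
The last of these is one $\land$-introduction. Cutting away the terms of $D(u,i-1)$ one by one leaves $N(v,c,u)\lor x_i^{1-c}\lor D(v,i)$. Having this for all $u\in V$, we remove the variables $P(v,c,a)$ by a complete binary tree of $t-1$ cuts and obtain $x_i^{1-c}\lor D(v,i)$. A cut on $x_i$ between the cases $c=0$ and $c=1$ gives $D(v,i)$.

The base case takes $O(tn^2)$ lines and the remaining steps take $O(t^2n(k+n))$ lines. Each line has $O(kn)$ symbols, so the size is $O(k^2n^3t^2)=O(k^2n^{6k+3})$.

If $F$ is satisfiable, substitute a satisfying assignment for $x_1,\dots,x_n$ and delete the satisfied lines, among them the clauses of $F$. Every term with two literals contains an $x$-variable, so the remaining lines are clauses, and each remaining inference is a weakening or a cut on one literal. This is a $\Res(1)$ refutation of $\SH^F_{n,k}$.
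\end{proof}

\section{The Lower Bound}\label{sec:lower}

All terms, DNFs and assignments in this section are over the variables owned by the nodes. Any other variable in a refutation can be removed by setting it to 0. A term \emph{mentions} the owners of its variables.

\begin{definition}\label{def:rho}
Choose a total assignment $\tau$ uniformly at random. The \emph{random restriction} $\rho$ is obtained from $\tau$ by erasing, at each node that is on, the values of all variables other than the switches.
\end{definition}

The parts of $\rho$ at different nodes are independent. The next lemma is the reason for having $k$ switches per node.

\begin{lemma}\label{lem:term}
If $q$ is a consistent term with at most $k$ literals, then $\rho$ makes all literals of $q$ true with probability at least $4^{-k}$.
\end{lemma}

\begin{proof}
If $q$ contains a non-switch variable of a node, then one of the $k$ switches of that node does not occur in $q$. For each such node add the negation of one missing switch to $q$. The resulting term is consistent and has at most $2k$ literals, so $\tau$ satisfies it with probability at least $4^{-k}$. When it does, no variable of $q$ is erased.
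\end{proof}

Put $d=18k^2n^2$ and $\varepsilon=\exp(-n/4^k)$.

\begin{lemma}\label{lem:few}
Let $0\le j\le k$ and let $G$ be a $j$-DNF. With probability at least $1-d^j\varepsilon$, the formula $G\rst\rho$ is equivalent to a $j$-DNF with at most $d^j$ terms.
\end{lemma}

\begin{proof}
We use induction on $j$. The claim is clear if $G$ is constant, which covers $j=0$. So we may assume that all terms of $G$ are nonempty and, discarding the others, consistent. Take a maximal family of terms of $G$ no two of which mention a common node.

Case 1: the family has at least $n$ terms. By Lemma~\ref{lem:term} and independence, $\rho$ satisfies one of them except with probability at most $(1-4^{-k})^n\le\varepsilon$. Then $G\rst\rho$ is equivalent to the empty term.

Case 2: the family has fewer than $n$ terms. Then it mentions fewer than $kn$ nodes. Let $L$ be the set of all literals of the variables owned by these nodes, so that $|L|\le 2\cdot kn\cdot 9kn=d$. By maximality every term of $G$ contains a literal from $L$. Hence $G$ is equivalent to $\bigvee_{l\in L}(l\land G_l)$, where $G_l$ is the $(j-1)$-DNF with the terms $q\setminus\{l\}$ for $l\in q\in G$. By induction and the union bound, except with probability at most $d\cdot d^{j-1}\varepsilon$, every $G_l\rst\rho$ is equivalent to a $(j-1)$-DNF with at most $d^{j-1}$ terms. Multiplying out gives at most $d^j$ terms for $G\rst\rho$.
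\end{proof}

Now fix an outcome $\rho$ of Definition~\ref{def:rho}. A \emph{completion} is a total assignment that extends $\rho$. The same nodes are on in all completions. A completion is \emph{correct on} $U\subseteq V$ if it satisfies the clauses of every node in $U$.

\begin{lemma}\label{lem:repair}
Suppose that $F$ is unsatisfiable, $U\subseteq U'\subseteq V$, and at least $3|U'|$ nodes are on. Then any completion that is correct on $U$ can be changed into a completion that is correct on $U'$ without altering a variable owned by a node in $U$.
\end{lemma}

\begin{proof}
Adding nodes one at a time, we may assume that $U'=U\cup\{v\}$ with $v\notin U$. If $v$ is off, no change is needed, so let $v$ be on. The node $v$, the nodes in $U$ and the successors of the nodes in $U$ number at most $3|U|+1=3|U'|-2$. Choose two distinct nodes $u_0,u_1$ that are on and are not among them.

For $c=0,1$, make $u_c$ the $c$-successor of $v$ and overwrite the label of $u_c$ with the $c$-shift of the label of $v$. Set $I(v,C)$ to 1 exactly for the clauses $C$ that the label of $v$ falsifies. There is at least one, because $F$ is unsatisfiable. Only non-switch variables of nodes that are on have changed, so we still have a completion, and it satisfies the clauses of $v$.

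Whether the clauses of a node hold is determined by its own variables and by the switches and labels of its two successors. For a node in $U$ none of these has changed.
\end{proof}

\begin{theorem}\label{thm:lower}
For each $k\ge1$ there is $n_0$ such that, if $n\ge n_0$ and $F$ is unsatisfiable, then $\SH^F_{n,k}$ has no $\Res(k)$ refutation of length at most $2^{n/4^k}$.
\end{theorem}

\begin{proof}
Suppose that $\Pi$ is such a refutation, and put $w=kd^k$. We first choose $\rho$ so that
\begin{enumerate}[(a)]
\item the root is on;
\item at least $9w$ nodes are on;
\item for each line $G$ of $\Pi$ there is a set $U_G$ of at most $w$ nodes such that the value of $G$ under a completion depends only on the variables owned by these nodes.
\end{enumerate}
Event (a) has probability $2^{-k}$. The number of nodes that are on is binomial with mean $\mu\ge n^{3k}/2^k$. For large $n$ we have $9w=9k(18k^2)^kn^{2k}\le\mu/2$, so by Chebyshev's inequality (b) fails with probability at most $4/\mu$. A $k$-DNF with at most $d^k$ terms mentions at most $w$ nodes, so by Lemma~\ref{lem:few} event (c) fails with probability at most $2^{n/4^k}d^k\exp(-n/4^k)$. Both failure bounds are independent of $F$ and tend to 0 as $n$ grows. Hence a suitable $\rho$ exists once $n$ is large enough in terms of $k$. Fix it, and fix the sets $U_G$, taking $U_G=\emptyset$ for the empty DNF.

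We show by induction along $\Pi$ that
\begin{equation}\label{eq:inv}
\text{every completion that is correct on $U_G$ satisfies $G$.}
\end{equation}
Let $\sigma$ be a completion that is correct on $U_G$. Form $U'$ by adding to $U_G$
\begin{itemize}
\item nothing, if $G$ is an axiom or one of the clauses \eqref{cl:root};
\item the node $v$, if $G$ is a clause of $v$;
\item the sets $U_H$ for the one or two premises $H$, if $G$ is inferred by a rule.
\end{itemize}
Then $|U'|\le3w$, so by (b) and Lemma~\ref{lem:repair} we can change $\sigma$ into a completion $\sigma'$ that is correct on $U'$, keeping the variables owned by the nodes in $U_G$. This $\sigma'$ satisfies $G$. In the first case $G$ is a tautology or is true by (a). In the second, $\sigma'$ satisfies all clauses of $v$. In the third, $\sigma'$ satisfies the premises by the induction hypothesis, and the rules are sound. By (c), $G$ has the same value under $\sigma$ as under $\sigma'$, which proves \eqref{eq:inv}.

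For the last line of $\Pi$, \eqref{eq:inv} says that every completion satisfies the empty DNF. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:fdp} and \ref{thm:aut}}

\begin{proof}[Proof of Theorem \ref{thm:fdp}]
Let $m=\lfloor n^{1/3}\rfloor-1$ and $A_n=\neg\PHP^{m+1}_m$, which for $m=0$ consists of the empty clause. This CNF is unsatisfiable, and it has at most $(m+1)^3\le n$ clauses and at most $n$ variables. Let $B_{n,k}=\SH^{A_n}_{n,k}$. The two formulas have the required sizes and share no variables.

Theorem~\ref{thm:php} gives (i) with $\alpha=\eta/4$. Theorem~\ref{thm:lower} gives (ii) with $\beta=4^{-k}$, since size is at least length. Theorem~\ref{thm:upper} gives (iii). For fixed $k\ge2$, therefore, $A_n\land B_{n,k}$ has $\Res(k)$ refutations of size polynomial in $n$, while both conjuncts require superpolynomial size.
\end{proof}

Theorem~\ref{thm:php} is needed only to make $A_n$ independent of $k$. To refute the disjunction property for a given $k\ge2$ without it, let $F$ consist of the empty clause and take $A=\SH^F_{m,k}$. For large $m$ this formula has fewer than $2^m$ nodes and so is unsatisfiable. Let $n$ be its size, and take $B=\SH^A_{n,k}$ on fresh variables. Then Theorem~\ref{thm:lower} applies to both $A$ and $B$, and Theorem~\ref{thm:upper} applies to $A\land B$.

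\begin{proof}[Proof of Theorem \ref{thm:aut}]
Suppose that $\Res(k)$ is automatable in time $T$, where $T$ is of one of the three kinds. Given a CNF $F$, let $n\ge2$ be the least integer bounding both its number of variables and its number of clauses. By Theorem~\ref{thm:upper} there is an integer $c$, depending only on $k$, such that for satisfiable $F$ the sizes of $\SH^F_{n,k}$ and of its smallest $\Res(k)$ refutation add up to at most $n^c$. Run the automating algorithm on $\SH^F_{n,k}$ for $T(n^c)$ steps, and accept if and only if it outputs a $\Res(k)$ refutation of this formula.

A satisfiable $F$ is accepted. If $F$ is unsatisfiable and $n$ is large, then $T(n^c)\le2^{n^{o(1)}}\le2^{n/4^k}$. By Theorem~\ref{thm:lower} no refutation can be written in this time, so $F$ is rejected. The finitely many remaining values of $n$ are handled by exhaustive search. This decides satisfiability in time polynomial in $n+T(n^c)$. The theorem follows, since P, QP and SUBEXP are closed under polynomial-time reductions.
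\end{proof}

\section{Conclusion}

Both theorems of \cite{Gar} follow from one formula, one explicit refutation and three short lemmas. The lower bound uses only that the rules are sound and have at most two premises, so it also holds for the semantic version of $\Res(k)$.

The argument depends on the nodes being small. In the refutation statements of \cite{Gar} pointers are written in unary, so a single encoded clause can have more variables than there are clauses on its level, and Lemma~\ref{lem:few} would give nothing useful. We have therefore bypassed the intermediate lower bound that \cite{Gar} proves for those particular formulas, and we do not reprove it. It would be interesting to know whether that bound has an equally short proof.

\end{document}
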